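\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Two-ring solutions for the Schr\"odinger equation]{A short construction of two-ring solutions for the nonlinear Schr\"odinger equation in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Duan and Musso on the problem
\[
-\Delta u+V(|y|)u=u^p,\qquad u>0,\qquad u\in H^1(\R^N),
\]
where $N\ge3$, $1<p<\frac{N+2}{N-2}$, and $V=1+a|y|^{-m}+o(|y|^{-m})$ at infinity, with $a>0$ and $m>1$. For every large $k$ there is a solution close to a sum of $2k$ ground states centred on two parallel circles. The proof deals with a single bump in a wedge and computes no interaction integral. A rough energy estimate determines the radius. The distance between the circles comes from an exact formula, which writes the angular derivative of the reduced energy as the difference of two positive boundary integrals.
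\end{abstract}

\maketitle

\section{Introduction}

We are concerned with multi-bump solutions of
\begin{equation}\label{eq}
\begin{cases}
-\Delta u+V(y)u=u^p,\quad u>0,\quad\text{in }\R^N,\\[1mm]
u\in H^1(\R^N),
\end{cases}
\end{equation}
for $N\ge3$ and $1<p<\frac{N+2}{N-2}$. The potential is radial and bounded, with $\inf V>0$. Each solution gives a standing wave $\psi=e^{\mathbf i\lambda t}u$ of the Schr\"odinger equation $\mathbf i\psi_t+\Delta\psi-(V-\lambda)\psi+|\psi|^{p-1}\psi=0$. The solutions are the nonzero critical points of $\int_{\R^N}\cE(u)$, where
\[
\cE(u)=\frac12\big(|\nabla u|^2+Vu^2\big)-\frac1{p+1}u_+^{p+1}.
\]

We scale the limit of $V$ at infinity to $1$ and suppose that, for some $a>0$ and $m>1$,
\begin{equation}\label{H1}
V(y)=1+\frac a{|y|^m}+o\Big(\frac1{|y|^m}\Big)\quad\text{as }|y|\to\infty.\tag{H1}
\end{equation}
Let $U\in H^1(\R^N)$ be the positive radial solution of $-\Delta U+U=U^p$, and let $U_z=U(\cdot-z)$. With a remainder $O(|y|^{-m-\sigma})$, $\sigma>0$, in \eqref{H1}, Wei and Yan \cite{WY} found solutions made of $k$ bumps $U_z$ on one large circle. A variational proof is in \cite{DS}, and potentials without symmetry are treated in \cite{CPS,DWY,HLWW,MP}.

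Under the hypotheses of \cite{WY}, Duan and Musso \cite{DM} doubled the circle, in analogy with the construction of \cite{MM} for the Yamabe equation. Their centres are
\[
x_j^\pm=r\Big(\sqrt{1-h^2}\cos\frac{2\pi j}k,\ \sqrt{1-h^2}\sin\frac{2\pi j}k,\ \pm h,\ \mathbf 0\Big)\in\R^3\times\R^{N-3},
\]
and their solutions are close to
\[
W_{r,h}=\sum_{j=0}^{k-1}\big(U_{x_j^+}+U_{x_j^-}\big).
\]
The non-degeneracy of such solutions is studied in \cite{GG}. The method of \cite{DM} is to expand the energy of $W_{r,h}$, with three families of interaction integrals, to solve the system for a critical point of the leading part, and to examine its Hessian.

Here we prove the theorem of \cite{DM}, for all $m>1$ and all subcritical $p$, without these computations. Two observations replace them.
\begin{enumerate}
\item In one cell of the symmetry group, a single bump is a good enough approximate solution. Its neighbours are felt only through the tail which the walls of the cell cut off.
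\item Changing $h$ rotates this bump about the origin, and $V$ is invariant under rotations. The $h$-derivative of the reduced energy is therefore exactly a flux through the walls. Crude exponential bounds determine its sign.
\end{enumerate}

The tools have a history. The reduction with $k$ as the large parameter is that of \cite{WY}, and the configuration and the range of $(r,h)$ are those of \cite{DM}. Locating a spike through its distance to the boundary, with only logarithmic accuracy in the energy, is familiar from singular perturbation problems \cite{NW,GW}. The maximum of several bumps serves as a test function in \cite{MP}. Peng, Wang and Yan \cite{PWY} used local Pohozaev identities in place of derivatives of a reduced energy. Such identities are applied to two-circle configurations for a critical equation in \cite{CW}, and to the non-degeneracy of the Wei--Yan solutions in \cite{GMPY}. Our flux formula is of this type, and is also akin to the balancing formula of \cite{KKS}. The contribution of this note is to combine these ideas so that no interaction has to be expanded.

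Below, $k$ is large and $C$ denotes positive constants independent of $k$, $r$ and $h$. The symbols $O$ and $o$ refer to $k\to\infty$ and are uniform in the parameters. In particular, $k^{o(1)}$ is a \emph{positive} quantity which, for each $\varepsilon>0$, eventually lies between $k^{-\varepsilon}$ and $k^{\varepsilon}$.

\subsection{Main result and scheme of the proof}

Write $y=(y_1,y_2,y_3,y'')$. Let $G$ be the group generated by the rotation of angle $2\pi/k$ in the $(y_1,y_2)$-plane, the reflections in $y_2$ and in $y_3$, and the orthogonal maps of $y''$. Let $H_s$ be the space of $G$-invariant functions in $H^1(\R^N)$. It is contained in the space of the same name in \cite{DM}. For $\alpha,\beta>0$ set
\[
\mathbb S_k=\Big\{(r,h):\ \Big|\frac r{k\ln k}-\frac m{2\pi}\Big|\le\beta,\quad\Big|kh-\frac{\pi(m+2)}m\Big|\le\alpha\Big\}.
\]

\begin{theorem}\label{main}
Assume \eqref{H1} and fix $\alpha,\beta>0$. For every sufficiently large integer $k$, problem \eqref{eq} has a solution
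\[
u_k=W_{r_k,h_k}+\omega_k,\qquad (r_k,h_k)\in\mathbb S_k,\quad\omega_k\in H_s,
\]
with
\[
\int_{\R^N}\big(|\nabla\omega_k|^2+V\omega_k^2\big)\to0\quad\text{as }k\to\infty.
\]
\end{theorem}

We use interior elliptic estimates, the maximum principle \cite{GT}, and the following classical facts about $U$; see \cite{K} and \cite[Lemma 3.1]{DWY}. First, $U'(t)<0$ for $t>0$, and both $U(t)$ and $-U'(t)$ are asymptotic to a positive multiple of $t^{-(N-1)/2}e^{-t}$. Hence
\begin{equation}\label{tail}
\int_{|y|>t}\big(|\nabla U|^2+U^2\big)\le Ce^{-2t}.
\end{equation}
Second, the operator $-\Delta+1-pU^{p-1}$ has Morse index one, and its kernel in $H^1(\R^N)$ is spanned by $\partial_1U,\dots,\partial_NU$. It maps $U$ to $(1-p)U^p$. So its quadratic form is nonnegative on $\{v:\int U^pv=0\}$ and vanishes there only on the kernel. That is, for $v\in H^1(\R^N)$,
\begin{equation}\label{nondeg}
\int U^pv=0,\quad\int\big(|\nabla v|^2+v^2\big)\le p\int U^{p-1}v^2
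\quad\Longrightarrow\quad v=\xi\cdot\nabla U,\ \ \xi\in\R^N.
\end{equation}

We replace $(r,h)$ by parameters $(s,\tau)$, through
\[
r=\frac s{2\pi}k\ln k,\qquad h=\frac{\pi(s+\tau)}{sk},\qquad
(s,\tau)\in Q=[m-\delta,m+\delta]\times[2-\delta,2+\delta].
\]
Here $0<\delta<\min\{1,m-1\}$ is fixed, and so small that $(r,h)\in\mathbb S_k$ on $Q$. Thus $1<m-\delta\le s\le m+\delta<2m$. Put
\[
x=x_0^+=r\big(\sqrt{1-h^2},0,h,\mathbf 0\big).
\]
Then $(s,\tau)$ are smooth coordinates for $x$ in the $(y_1,y_3)$-plane $\Pi$, and the orbit $Gx$ consists of the $2k$ centres. The points which are closer to $x$ than to any other centre form the wedge
\[
\Omega=\big\{y:\ |y_2|<y_1\tan\tfrac\pi k,\ y_3>0\big\}.
\]
Its boundary consists of the floor $\Gamma_0\subset\{y_3=0\}$ and the union $\Gamma_1$ of the two lateral faces. Their distances from $x$ are
\begin{equation}\label{dist}
d_0=rh=\frac{s+\tau}2\ln k,\qquad d_1=r\sqrt{1-h^2}\,\sin\frac\pi k=\frac s2\ln k+o(1).
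\end{equation}
In particular $B_{d_1}(x)\subset\Omega$.

Restriction to $\Omega$ identifies $H_s$ with the functions in $H^1(\Omega)$ which are even in $y_2$ and radial in $y''$. We work with
\[
\|v\|^2=\int_\Omega\big(|\nabla v|^2+Vv^2\big),\qquad I(v)=\int_\Omega\cE(v).
\]
For $v\in H_s$, the same integrals over $\R^N$ are $2k$ times larger. Our approximate solution is
\[
w=\max_{z\in Gx}U_z\in H_s,\qquad\text{so that}\quad w=U_x\ \text{ in }\Omega.
\]
Fix a radial nonincreasing function $\zeta\in C_c^\infty(B_1(0))$, $\zeta\not\equiv0$, and let $\zeta_x=\zeta(\cdot-x)$. Then
\begin{equation}\label{gamma}
\int_{\R^N}\partial_iU\,\partial_j\zeta=\gamma\,\delta_{ij}\quad\text{with }\gamma>0.
\end{equation}
Define
\[
\E_x=\Big\{v\in H_s:\ \int_\Omega v\,\nabla\zeta_x=0\Big\}.
\]
By symmetry, only the first and third components of this constraint are nontrivial. Note that $w\in\E_x$.

For each $(s,\tau)\in Q$ we find a critical point $u_x$ of $I|_{\E_x}$ near $w$ (Proposition \ref{reduction}). We then show that
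\[
F(s,\tau)=I(u_x)
\]
has an interior maximum point in $Q$, and that there $u_x$ solves \eqref{eq}.

\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{sec2} carries out the reduction and deduces Theorem \ref{main} from two estimates on $F$. Section \ref{sec3} contains two decay lemmas. The estimates on $F$ are proved in Section \ref{sec4}.

\section{Proof of Theorem \ref{main}}\label{sec2}

We begin by stating what we need to know about $F$.

\begin{proposition}\label{expansion}
Uniformly for $(s,\tau)\in Q$,
\begin{align}
F&=A_0+(A_1+o(1))\,r^{-m}-k^{-s+o(1)},\label{F}\\
\partial_\tau F&=k^{-s-\tau+o(1)}-k^{-s-2+o(1)},\label{dF}
\end{align}
where $A_0=\big(\frac12-\frac1{p+1}\big)\int_{\R^N}U^{p+1}$ and $A_1=\frac a2\int_{\R^N}U^2$.
\end{proposition}

The proof is in Section \ref{sec4}. We now construct $u_x$. Let $L=I''(w)$, that is,
\[
L(v_1,v_2)=\int_\Omega\big(\nabla v_1\cdot\nabla v_2+Vv_1v_2-pU_x^{p-1}v_1v_2\big).
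\]

\begin{lemma}\label{coercive}
There is $\rho>0$ such that, for all large $k$ and all $(s,\tau)\in Q$,
\[
L(v,v)\ge\rho\|v\|^2-\rho^{-1}L(v,w)^2,\qquad v\in\E_x.
\]
\end{lemma}

\begin{proof}
Otherwise there are $k_n\to\infty$, points $x_n$ with approximate solutions $w_n$, and $v_n\in\E_{x_n}$ such that
\[
\|v_n\|=1,\qquad L(v_n,v_n)+nL(v_n,w_n)^2<\frac1n.
\]
As $L$ is uniformly bounded, $L(v_n,w_n)\to0$. The domains $\Omega-x_n$ contain balls about $0$ of radius tending to infinity, and $V(\cdot+x_n)\to1$ locally uniformly. So a subsequence of $v_n(\cdot+x_n)$ converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to some $v$. Since $U$ decays, we obtain in the limit
\[
\int_{\R^N}\big(|\nabla v|^2+v^2\big)\le1\le p\int_{\R^N}U^{p-1}v^2,\qquad(1-p)\int_{\R^N}U^pv=0.
\]
By \eqref{nondeg}, $v=\xi\cdot\nabla U$ with $\xi\ne0$. But $\int v\nabla\zeta=0$, which contradicts \eqref{gamma}.
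\end{proof}

\begin{lemma}\label{error}
We have $\|I'(w)\|\le Ck^{-s/2}$.
\end{lemma}

\begin{proof}
For $v\in H_s$,
\[
I'(w)v=\int_\Omega(V-1)U_xv+\int_\Omega\big(\nabla U_x\cdot\nabla v+U_xv-U_x^pv\big).
\]
Use \eqref{H1} in $B_{\sqrt r}(x)$ and \eqref{tail} outside it. This bounds the first integral by $Cr^{-m}\|v\|\le Ck^{-s/2}\|v\|$.

The second integral vanishes when $v$ has compact support in $\Omega$. We may therefore replace $v$ in it by $\chi v$, where $\chi$ is a cut-off function with $|\nabla\chi|\le2$, equal to $0$ in $B_{d_1-2}(x)$ and to $1$ outside $B_{d_1-1}(x)$. By \eqref{tail} and \eqref{dist}, it is then bounded by $Ce^{-d_1}\|v\|\le Ck^{-s/2}\|v\|$.
\end{proof}

\begin{proposition}\label{reduction}
For large $k$ there is a $C^1$ map $(s,\tau)\mapsto u_x$ from $Q$ to $H_s$ such that $u_x\in\E_x$,
\begin{equation}\label{phi}
I'(u_x)=0\ \text{ on }\E_x,\qquad\|u_x-w\|\le Ck^{-s/2}.
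\end{equation}
The function $u=u_x$ is a weak solution of
\begin{equation}\label{proj}
-\Delta u+Vu-u_+^p=g\quad\text{in }\R^N,
\end{equation}
where $g\in H_s$ equals $c\cdot\nabla\zeta_x$ in $\Omega$, for some $c\in\Pi$ with $|c|\le C$.
\end{proposition}

\begin{proof}
Let $\mathbf L$ be the self-adjoint operator on $\E_x$ which represents $L$. Since $w\in\E_x$ and $\|w\|\le C$, Lemma \ref{coercive} gives
\[
\rho\|v\|^2\le\|\mathbf Lv\|\,\|v\|+C\|\mathbf Lv\|^2.
\]
Hence $\mathbf L$ is invertible and $\|\mathbf L^{-1}\|\le C$.

As $w$ is bounded, $|(w+\phi)_+^{p-1}-w^{p-1}|\le\varepsilon+C_\varepsilon|\phi|^{p-1}$ for every $\varepsilon>0$. For $\phi,v_1,v_2\in H_s$, the H\"older and Sobolev inequalities in $\R^N$ give
\[
\int_\Omega|\phi|^{p-1}|v_1v_2|=\frac1{2k}\int_{\R^N}|\phi|^{p-1}|v_1v_2|\le C\big(\sqrt k\,\|\phi\|\big)^{p-1}\|v_1\|\,\|v_2\|.
\]
Therefore
\begin{equation}\label{hess}
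\|I''(w+\phi)-L\|=o(1)\quad\text{uniformly for }\|\phi\|\le\varepsilon_k:=\frac1{\sqrt k\,\ln k}.
\end{equation}
Let $J(\phi)=I(w+\phi)$ for $\phi\in\E_x$. On the ball $\|\phi\|\le\varepsilon_k$, the map $\phi\mapsto\phi-\mathbf L^{-1}\nabla J(\phi)$ has Lipschitz constant $o(1)$. By Lemma \ref{error} its value at $0$ is $O(k^{-s/2})$, which is $o(\varepsilon_k)$ because $s\ge m-\delta>1$. So it has a unique fixed point $\phi$ in the ball, and $u_x=w+\phi$ satisfies \eqref{phi}.

By the multiplier rule there is $c\in\Pi$ such that $u=u_x$ solves
\begin{equation}\label{system}
I'(u)v=\int_\Omega(c\cdot\nabla\zeta_x)\,v\quad\text{for all }v\in H_s,\qquad\int_\Omega u\,\nabla\zeta_x=0.
\end{equation}
Taking $v=g$ gives $|c|\le C$, and averaging test functions over $G$ gives \eqref{proj}. Finally, \eqref{system} is a $C^1$ system in $(u,c,x)$. Its linearization in $(u,c)$ is invertible, because $I''(u_x)$ is invertible on $\E_x$ by \eqref{hess}. The implicit function theorem and the uniqueness of the fixed point show that $u_x$ is $C^1$ in $x$.
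\end{proof}

\begin{proposition}\label{critical}
Regard $F$ as a function of $x\in\Pi$, and let $u=u_x$. The derivative of $F$ in a direction $\xi\in\Pi$ is
\begin{equation}\label{grad}
\partial_\xi F=-\int_\Omega g\;\xi\cdot\nabla u.
\end{equation}
If $k$ is large and $x$ is a critical point of $F$, then $u$ solves \eqref{eq}.
\end{proposition}

\begin{proof}
Let $\dot u$ be the derivative of $x\mapsto u_x$ in the direction $\xi$. Differentiating the constraint in \eqref{system} and integrating by parts, we get $\int_\Omega(\dot u+\xi\cdot\nabla u)\nabla\zeta_x=0$. Since $\partial_\xi F=I'(u)\dot u=\int_\Omega g\dot u$, this proves \eqref{grad}.

For $\xi=c$, the right side of \eqref{grad} is $-(\gamma+o(1))|c|^2$, by \eqref{gamma} and \eqref{phi}. So $g=0$ at a critical point. Testing \eqref{proj} with the negative part of $u$ gives $u\ge0$. As $u\not\equiv0$, the strong maximum principle gives $u>0$.
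\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a maximum point of $F$ on $Q$. By \eqref{dF}, $\partial_\tau F>0$ on the side $\tau=2-\delta$ and $\partial_\tau F<0$ on the side $\tau=2+\delta$. So the point lies on neither of these sides. By \eqref{F},
\[
\Big(\frac{k\ln k}{2\pi}\Big)^m(F-A_0)=(A_1+o(1))\,s^{-m}-k^{m-s+o(1)}.
\]
Uniformly in $\tau$, this tends to $-\infty$ for $s=m-\delta$ and to $A_1(m+\delta)^{-m}$ for $s=m+\delta$. For $s=m+\delta/2$ it tends to the larger value $A_1(m+\delta/2)^{-m}$. The maximum point is thus interior.

By Proposition \ref{critical}, the corresponding function $u_k=u_x$ solves \eqref{eq}, and its parameters $(r_k,h_k)$ lie in $\mathbb S_k$. Let $\omega_k=u_k-W_{r_k,h_k}\in H_s$. By \eqref{phi} and Lemma \ref{sums} below,
\[
\int_{\R^N}\big(|\nabla\omega_k|^2+V\omega_k^2\big)=2k\|\omega_k\|^2\le k^{1-m+\delta+o(1)}\to0.\qedhere
\]
\end{proof}

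\begin{remark}
The two terms of \eqref{dF} balance at $\tau=2$, which explains the factor $m+2$ in $\mathbb S_k$. At $(s,\tau)=(m,2)$ they are only of size $k^{-m-2+o(1)}$. An expansion of $F$ with remainder $O(k^{-m-\sigma})$ and $\sigma$ small, as in \cite{DM}, therefore does not by itself locate $h$. This is why we estimate $\partial_\tau F$ directly. We also avoid the inequality $m\min\{p-1,1\}-\frac p{p+1}>\frac{m-1}2$, which is used for \cite[Lemma 2.4]{DM} and fails when $p\le\frac32$. These comments concern the arXiv text of \cite{DM}; we have not compared it with the journal version.
\end{remark}

\section{Some estimates and lemmas}\label{sec3}

The unit balls about the points of $Gx$ are disjoint. Comparison with an integral gives, for each $\eta>0$,
\begin{equation}\label{sum}
\sum_{z\in Gx}e^{-\eta|y-z|}\le C_\eta,\qquad y\in\R^N.
\end{equation}

\begin{lemma}\label{sums}
We have $\|W_{r,h}-w\|\le k^{-s/2+o(1)}$.
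\end{lemma}

\begin{proof}
Let $z\in Gx\setminus\{x\}$ and $y\in\Omega$. Since $|y-z|\ge|y-x|$, we have $|y-z|\ge\frac12|z-x|\ge d_1$. By \eqref{tail} and \eqref{sum}, for every $\eta\in(0,\frac12)$,
\[
\|W_{r,h}-w\|\le\sum_{z\ne x}\|U_z\|\le C\sum_{z\ne x}e^{-|z-x|/2}\le C_\eta e^{-(1-2\eta)d_1}.\qedhere
\]
\end{proof}

The next lemma says that $u_x$ decays roughly like $e^{-|y-x|}$. It involves the negligible term
\[
b(y)=e^{-k-\mu|y|},\qquad\mu=\big(\tfrac13\inf V\big)^{1/2},
\]
whose only role is to handle the bounded region where $V$ is far from $1$.

\begin{lemma}\label{pointwise}
The function $u=u_x$ belongs to $W^{2,2N}_{\rm loc}(\R^N)\subset C^1(\R^N)$. Given $\eta\in(0,\frac14)$, for all large $k$ and all $y\in\overline\Omega$ with $|y-x|\ge d_1$,
\[
u\ge C_\eta^{-1}e^{-(1+\eta)|y-x|}-b,\qquad|u|+|\nabla u|\le C_\eta\big(e^{-(1-2\eta)|y-x|}+b\big).
\]
\end{lemma}

\begin{proof}
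By \eqref{phi}, $\|u-w\|_{H^1(\R^N)}\le Ck^{(1-s)/2}\to0$. Since $w$ is uniformly bounded and Lipschitz, $u$ is uniformly bounded in $H^1$ on balls of radius $2$. As $p$ is subcritical, the usual bootstrap in \eqref{proj} bounds $u$ uniformly in $W^{2,2N}$ on unit balls. So $u-w$ is uniformly Lipschitz. It tends to $0$ in $L^2(\R^N)$, hence also uniformly.

Let $q=V-u_+^{p-1}$ and $\cP=-\Delta+q$. We can now fix $R\ge2N/\eta$ such that, for large $k$,
\[
q\ge2\mu^2\ \text{ in }\cO:=\{y:\operatorname{dist}(y,Gx)>R\},\qquad|q-1|\le\eta\ \text{ in }\cO\setminus B_R(0).
\]
In $\cO$ we have $\cP u=0$. Put
\[
\psi_+=\sum_{z\in Gx}e^{-(1-\eta)|y-z|},\qquad\psi_-=e^{-(1+\eta)|y-x|}.
\]
The formula
\[
\cP e^{-\lambda|y-z|}=\Big(q-\lambda^2+\frac{\lambda(N-1)}{|y-z|}\Big)e^{-\lambda|y-z|}
\]
shows that $\cP b\ge\mu^2b$ in $\cO$, and that $\cP\psi_-\le0\le\cP\psi_+$ in $\cO\setminus B_R(0)$. In $B_R(0)$ it gives $|\cP\psi_\pm|\le Cke^{-r/2}=o(b)$, because $r/k\to\infty$. So for fixed $M>0$ and large $k$, the function $M^{-1}\psi_--b$ is a subsolution and $M\psi_++b$ is a supersolution in all of $\cO$.

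On $\partial\cO$ we have $u=U(R)+o(1)$, $\psi_-\le1$ and $\psi_+\ge e^{-R}$. Thus, for some $M=M(R)$,
\[
M^{-1}\psi_--b\le u\le M\psi_++b
\]
on $\partial\cO$. All these functions are in $H^1(\R^N)$, and the weak maximum principle extends the inequalities to $\cO$.

For $y$ as in the statement, $B_1(y)\subset\cO$, and the lower bound follows. The interior estimate for $\cP u=0$ gives
\[
|u(y)|+|\nabla u(y)|\le C\sup_{B_1(y)}|u|\le C\big(M\psi_+(y)+b(y)\big).
\]
Finally $\psi_+(y)\le C_\eta e^{-(1-2\eta)|y-x|}$ by \eqref{sum}, since $|y-z|\ge|y-x|$ for all $z\in Gx$.
\end{proof}

\section{Proof of Proposition \ref{expansion}}\label{sec4}

We write $u=u_x=w+\phi$.

\begin{proof}[Proof of \eqref{F}]
By \eqref{H1} in $B_{\sqrt r}(x)$ and \eqref{tail} outside it,
\[
\frac12\int_\Omega(V-1)U_x^2=(A_1+o(1))\,r^{-m}.
\]
The set $\R^N\setminus\Omega$ is disjoint from $B_{d_1}(x)$, and it contains a unit ball whose centre is at distance $d_1+1$ from $x$. By the decay of $U$ and \eqref{dist},
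\[
\int_{\R^N\setminus\Omega}\Big(\frac{|\nabla U_x|^2+U_x^2}2-\frac{U_x^{p+1}}{p+1}\Big)=k^{-s+o(1)}.
\]
The same integral over $\R^N$ equals $A_0$. Hence
\begin{equation}\label{Iw}
I(w)=A_0+(A_1+o(1))\,r^{-m}-k^{-s+o(1)}.
\end{equation}
In the same way, $\int_{\R^N}(|\nabla U|^2+U^2-U^{p+1})=0$ and \eqref{tail} give $I'(w)w=O(r^{-m}+k^{-s})$.

Both $\phi$ and $w$ lie in $\E_x$, so $I'(u)\phi=I'(u)w=0$. Taylor's formula at $u$ and \eqref{hess} then give
\[
I(w)-F=\tfrac12L(\phi,\phi)+o(\|\phi\|^2),\qquad I'(w)w=-L(\phi,w)+o(\|\phi\|).
\]
The second relation and Lemma \ref{coercive} yield $L(\phi,\phi)\ge\frac\rho2\|\phi\|^2-C(r^{-2m}+k^{-2s})$. From the first relation and \eqref{phi} we conclude that
\[
-C\big(r^{-2m}+k^{-2s}\big)\le I(w)-F\le Ck^{-s}.
\]
Together with \eqref{Iw}, this proves \eqref{F}.
\end{proof}

\begin{proof}[Proof of \eqref{dF}]
Let $X(y)=(-y_3,0,y_1,\mathbf 0)$ be the generator of the rotations of $\Pi$. Then
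\[
\partial_\tau x=\kappa X(x),\qquad\kappa=\frac\pi{sk\sqrt{1-h^2}}=k^{-1+o(1)}.
\]
We claim that
\begin{equation}\label{flux}
\kappa^{-1}\partial_\tau F=\int_{\Gamma_0}y_1\,\cE(u)-\sin\frac\pi k\int_{\Gamma_1}y_3\,\cE(u).
\end{equation}

Since $\zeta$ is radial, $X(y-x)\cdot\nabla g=c_3\,\partial_1\zeta_x-c_1\,\partial_3\zeta_x$ in $\Omega$. This function is orthogonal in $L^2(\Omega)$ to $u\in\E_x$. Integrating by parts, we find $\int_\Omega g\,X(y-x)\cdot\nabla u=0$. As $X(y)=X(x)+X(y-x)$, formula \eqref{grad} becomes
\[
\kappa^{-1}\partial_\tau F=-\int_\Omega g\,X(y)\cdot\nabla u.
\]
Because $DX$ is antisymmetric and $V$ is radial, equation \eqref{proj} gives
\[
g\,X\cdot\nabla u=\operatorname{div}\big(\cE(u)X-(X\cdot\nabla u)\nabla u\big).
\]
We integrate this over $\Omega$. Lemma \ref{pointwise} provides the regularity and decay of $u$ that are needed. No regularity of $V$ is needed. Indeed, with $\nu$ the outer normal, the identity $\int_\Omega VX\cdot\nabla(u^2)=\int_{\partial\Omega}Vu^2X\cdot\nu$ passes from smooth to bounded radial $V$ by dominated convergence, since $\partial\Omega$ is a cone.

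The function $u$ is $C^1$ and even across each face of $\Omega$, so $\partial_\nu u=0$. Thus
\[
\kappa^{-1}\partial_\tau F=-\int_{\partial\Omega}\cE(u)\,X\cdot\nu.
\]
On $\Gamma_0$ we have $X\cdot\nu=-y_1$. On $\Gamma_1$ we have $\nu=(-\sin\frac\pi k,\pm\cos\frac\pi k,0,\mathbf 0)$ and $X\cdot\nu=y_3\sin\frac\pi k$. This proves \eqref{flux}.

It remains to find the size of the two integrals. Fix $\eta\in(0,\frac14)$. On $\partial\Omega$ we have $u=o(1)$, so that
\[
C^{-1}u^2\le\cE(u)\le C\big(u^2+|\nabla u|^2\big).
\]
There the weights satisfy $0\le y_1\le r(1+|y-x|)$ and $0\le y_3\le d_0(1+|y-x|)$. Since $|y-x|\ge d_i$ on $\Gamma_i$, Lemma \ref{pointwise} gives
\[
\int_{\Gamma_i}(1+|y-x|)\,\cE(u)\le C_\eta\big(e^{-2(1-3\eta)d_i}+re^{-2k}\big),\qquad i=0,1.
\]
For a lower bound, note that $\Gamma_i$ contains a unit $(N-1)$-dimensional disc centred at a point of $\Gamma_i$ nearest to $x$. On this disc, $u\ge C_\eta^{-1}e^{-(1+\eta)d_i}$ by Lemma \ref{pointwise}. Moreover $y_1\ge r/2$ on it if $i=0$, and $y_3\ge d_0/2$ on it if $i=1$. As $\eta$ is arbitrary, these bounds and \eqref{dist} give
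\begin{align*}
\int_{\Gamma_0}y_1\,\cE(u)&=r\,e^{-2d_0}k^{o(1)}=k^{1-s-\tau+o(1)},\\
\int_{\Gamma_1}y_3\,\cE(u)&=d_0\,e^{-2d_1}k^{o(1)}=k^{-s+o(1)}.
\end{align*}
Substituting in \eqref{flux} proves \eqref{dF}.
\end{proof}

\end{document}
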